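\documentclass[aps,pre,onecolumn,10pt]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Symmetry and curvature selection in confined active patterns without mode truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The shape of a cell guides the patterns that form in its actomyosin cortex. In the minimal hydrodynamic model of a confined cortex, transitions between isotropic and anisotropic patterns are known from a two-mode truncation and from simulations, and sensitivity to boundary curvature from simulations alone. Here we derive both effects from the full equations. On a disk, we prove that a line of secondary symmetry-breaking bifurcations emerges from an explicitly determined point of the phase diagram. Far from onset, we prove that sufficiently strong activity supports an isotropic boundary ring that is stable against all small perturbations, whatever the radius and the material parameters. This includes the case of zero turnover, for which the truncated model predicts no isotropic pattern. On harmonic deformations of the disk the ring is enriched where the curvature is high, with an explicit susceptibility that grows as the square root of the logarithm of the P\'eclet number. At onset, an exact criterion shows that turnover can reverse the preference from high to low curvature.
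\end{abstract}

\maketitle

\section{Introduction}

Gradients of myosin contractility set the cell cortex in motion \cite{Mayer}, and the resulting flows carry myosin with them. When this feedback overcomes diffusion, a uniform cortex develops patterns \cite{Bois}. Experiments on adhesive micropatterns show that the organization of actomyosin also depends on the outline of the cell \cite{Thery}. It is therefore natural to ask how a boundary selects among mechanochemical patterns.

The minimal model of this feedback has been analyzed on the line and the sphere \cite{Bois,Mietke,Picardo}, and more recently with inhomogeneous or anisotropic friction \cite{Brown,Schimming}. The work closest to ours is that of Watwani \emph{et al.} \cite{Watwani}, who considered planar domains with a no-slip boundary. On a disk they retained two modes, replaced the saturating active stress by a quadratic polynomial, and found a nonlinear transition between anisotropic and isotropic patterns. Their simulations supported this transition. Neither method produced stable isotropic patterns in the absence of turnover. On deformed disks, their simulations showed patterns moving from high to low curvature as turnover increased.

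A low-order truncation has no small parameter, and it can misrepresent the full dynamics \cite{Picardo}. Rigorous results on strongly nonlinear boundary patterns are available for the related Keller--Segel equations. Steady states concentrated on the whole boundary have been constructed \cite{Pistoia,delPino}, and boundary layers in a model with consumption are stable against radial perturbations \cite{Carrillo}. In those systems the drift is a gradient. A no-slip wall generates vorticity, and symmetry selection requires control of nonradial perturbations, so these results do not apply here.

In this study we keep all modes and the full saturating stress. We establish the isotropic--anisotropic transition near onset. Our main result is that at large activity the disk always supports a stable isotropic ring, even without turnover. We then obtain explicit laws for curvature selection, both at onset and for the ring. No simulations are used, and the few numbers quoted follow from tabulated Bessel functions.

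Section~\ref{sec:model} states the model. Section~\ref{sec:exact} solves the flow and the linear stability problem. Section~\ref{sec:results} presents the results for the disk and its deformations, and Section~\ref{sec:discussion} discusses their scope. The longer proofs are in the appendices.

\section{Model}
\label{sec:model}

We use the dimensionless equations of Ref.~\cite{Watwani}. On a smooth bounded domain $\Omega\subset\mathbb R^2$, the concentration $c$ of a stress regulator and the velocity $\bv$ obey
\begin{gather}
\partial_t c=\nabla^2c-\nabla\cdot(\bv c)-R(c-1),\label{eq:c}\\
\nabla^2\bv+(\nu^2-1)\nabla(\nabla\cdot\bv)-\bv=-P\nabla f(c),\qquad f(c)=\frac{c}{c+c_*},\label{eq:v}
\end{gather}
with $\partial_{\boldsymbol n}c=0$ and $\bv=0$ on $\partial\Omega$. Here $P>0$ is the P\'eclet number, $R\ge0$ the turnover rate, $c_*>0$ the saturation concentration, and $\nu^2-1\ge0$ the ratio of bulk to shear viscosity. For $R>0$ every steady state has mean concentration one. For $R=0$ the mean is conserved, and we fix it to one, also for perturbations.

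Since $c$ determines $\bv$, Eq.~\eqref{eq:c} is a semilinear parabolic equation in $W^{1,p}(\Omega)$, $p>2$. Its linearization about a steady state is the Neumann Laplacian plus lower-order terms, and has discrete spectrum. We call the state \emph{stable} if all eigenvalues have negative real part. It then attracts all nearby initial data exponentially, whereas an eigenvalue with positive real part implies nonlinear instability \cite{Henry}. We also use the Crandall--Rabinowitz theorem \cite{CR}: if a simple eigenvalue crosses zero with nonzero speed along a smooth branch of steady states, a second branch bifurcates in the direction of its eigenfunction.

\section{Exact description of flows and onset}
\label{sec:exact}

\subsection{Active flows on a disk}

As in Ref.~\cite{Watwani}, we introduce the divergence $D$ and the scalar curl $C$ of $\bv$. With $\phi=\nu^2D+Pf$, Eq.~\eqref{eq:v} gives
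\begin{equation}
\bv=\nabla\phi+\hat{\boldsymbol z}\times\nabla C,\qquad
\nabla^2\phi-\phi/\nu^2=-Pf/\nu^2,\qquad \nabla^2C=C.
\end{equation}
On a disk of radius $a$, let $\Delta_n=\partial_r^2+r^{-1}\partial_r-n^2/r^2$ and
\begin{equation}
E_n(r)=\frac{I_n(r/\nu)}{I_n(a/\nu)},\quad e_n(r)=\frac{I_n(r)}{I_n(a)},\quad
p_n=aE_n'(a),\quad q_n=ae_n'(a).
\end{equation}
Both $p_n$ and $q_n$ exceed $n$ and increase with $n$. Let $N_n$ solve $\Delta_nN_n=N_n/\nu^2$ with $N_n(a)=1$ and $N_n'(a)=0$.

A stress $Pf/\nu^2=\rho(r)\cos n\theta$ produces $\phi=\Phi(r)\cos n\theta$, $C=\Gamma e_n(r)\sin n\theta$ and $(v_r,v_\theta)=(W\cos n\theta,\Theta\sin n\theta)$, where
\begin{equation}
W=\Phi'-n\Gamma e_n/r,\qquad \Theta=\Gamma e_n'-n\Phi/r,\qquad (r\Theta)'=r\Gamma e_n-nW.
\label{eq:WT}
\end{equation}
The wall conditions read $a\Phi'(a)=n\Gamma$ and $n\Phi(a)=q_n\Gamma$. Their solution is
\begin{equation}
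\Phi=\Phi_N+\frac{n\Gamma}{p_n}E_n,\quad
\Phi_N=\frac1{p_n}\int_0^aE_n(r_<)N_n(r_>)\rho(s)\,s\,ds,\quad
\Gamma=\frac{n\int_0^aE_n\rho\,r\,dr}{p_nq_n-n^2},
\label{eq:flow}
\end{equation}
with $r_<=\min(r,s)$ and $r_>=\max(r,s)$. Thus no-slip affects each angular sector through a single number, the wall vorticity $\Gamma$.

\subsection{Linear stability analysis}

Put $c=1+u$ and $\beta=Pc_*/(1+c_*)^2$. The linearized dynamics is $\partial_tu=\mathcal Lu=\nabla^2u-Ru-D$. On any domain, consider
\begin{equation}
\mathcal E[u,\bv]=\int_\Omega\Big[|\nabla u|^2+Ru^2+2uD+\beta^{-1}\big(\nu^2D^2+C^2+|\bv|^2\big)\Big].
\label{eq:E}
\end{equation}
Minimizing over flows that vanish on $\partial\Omega$ gives the linearized force balance, and variation in $u$ then gives $-2\mathcal Lu$. Hence $\mathcal L$ is self-adjoint, with largest eigenvalue $\Lambda=-\min\mathcal E/\!\int u^2$.

Expand $u$ and $D$ in Neumann eigenfunctions, with eigenvalues $\lambda_i$. Bessel's inequality gives $\int|\bv|^2\ge\sum_{\lambda_i>0}D_i^2/\lambda_i$. Dropping $C^2$ and minimizing over the $D_i$, we find
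\begin{equation}
\Lambda\le\max_i d(\lambda_i),\qquad d(\lambda)=\frac{\beta\lambda}{1+\nu^2\lambda}-\lambda-R .
\label{eq:bound}
\end{equation}
In particular, the homogeneous state is stable on every domain if $\beta<(1+\nu\sqrt R)^2$. Above this value, $d$ is positive between two roots $k_-^2<k_+^2$. With $b_\pm=1+\nu^2k_\pm^2$, these satisfy $\beta=b_-b_+$ and $R=\nu^2k_-^2k_+^2$. We write $x_\pm=k_\pm a$.

On the disk, Eq.~\eqref{eq:flow} shows that $\mathcal L$ acts on $u=U(r)\cos n\theta$ as
\begin{equation}
\mathcal L_nU=d(-\Delta_n)U-\gamma_n\langle E_n,U\rangle E_n,\qquad
\gamma_n=\frac{\beta n^2}{\nu^4p_n(p_nq_n-n^2)},
\end{equation}
where the inner product has weight $r\,dr$. The wall contributes a nonpositive term of rank one, which can be treated exactly. The normalized Neumann eigenfunctions $\psi_i$ of $-\Delta_n$ satisfy, by Green's identity,
\begin{equation}
\langle E_n,\psi_i\rangle=\frac{p_n\psi_i(a)}{\lambda_i+\nu^{-2}},\qquad
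\sum_i\frac{\psi_i(a)^2}{\lambda_i-x^2/a^2}=h_n(x)\equiv\frac{J_n(x)}{xJ_n'(x)} .
\label{eq:h}
\end{equation}
The sum equals $1/p_n$ at $x^2/a^2=-\nu^{-2}$. Since $1/d=-(\lambda+\nu^{-2})/[(\lambda-k_-^2)(\lambda-k_+^2)]$, partial fractions give
\begin{equation}
1-\gamma_n\langle E_n,d^{-1}E_n\rangle=\frac{\beta p_n}{p_nq_n-n^2}\,\frac{F_n(x_-)-F_n(x_+)}{b_+-b_-},\qquad
F_n(x)=\frac{q_n-n^2h_n(x)}{1+\nu^2x^2/a^2}.
\end{equation}
Suppose that $n\ge1$ and that $d(-\Delta_n)$ is invertible with exactly one positive eigenvalue. As the coupling $\gamma$ grows from $0$ to $\gamma_n$, this eigenvalue decreases, and it crosses zero when $\gamma\langle E_n,d^{-1}E_n\rangle=1$. The largest eigenvalue $\Lambda_n$ of $\mathcal L_n$ therefore obeys
\begin{equation}
\operatorname{sign}\Lambda_n=\operatorname{sign}\,[F_n(x_-)-F_n(x_+)].
\label{eq:sign}
\end{equation}
Substitution shows that the marginal mode is
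\begin{equation}
U=U_--U_+,\quad \Phi=b_+U_--b_-U_+,\quad n\Gamma=b_+-b_-,\qquad U_\pm=\frac{J_n(k_\pm r)}{x_\pm J_n'(x_\pm)} .
\label{eq:mode}
\end{equation}

\section{Results}
\label{sec:results}

\subsection{Patterns on a disk}

We begin near onset. Let $j\approx3.832$ be the first positive zero of $J_1$, let $j_n'$ be that of $J_n'$, and put $k_0=j/a$. The isotropic mode $J_0(k_0r)$ is marginal at $\beta_0(R)=(1+R/k_0^2)(1+\nu^2k_0^2)$. For $c_*\ne1$, and in the two parameter ranges considered below, it gives rise to steady states
\begin{equation}
c=1+\alpha J_0(k_0r)+O(\alpha^2),\qquad
\frac{\beta}{\beta_0}-1=-\frac M2\,\frac{c_*-1}{c_*+1}\,\alpha+O(\alpha^2),
\label{eq:iso}
\end{equation}
where $M=\int_0^jJ_0^3x\,dx\big/\int_0^jJ_0^2x\,dx>0$. We take small $\alpha$ on the side $\beta>\beta_0$. The regulator then gathers at the boundary if $c_*>1$ and at the center if $c_*<1$. The stability of these states depends on the inequality
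\begin{equation}
aI_1(a)/I_2(a)<\nu^2j^2 ,
\label{eq:size}
\end{equation}
as we prove in Appendix~\ref{app:sec}.

\emph{If \eqref{eq:size} holds, the equation $F_n(x)=F_n(j)$ has exactly one root in $(0,j_n')$ for $n=1$ and at most one for $n=2$. Let $x_*$ be the largest of these roots, and put}
\begin{equation}
R_*=\nu^2j^2x_*^2/a^4 .
\end{equation}
\emph{There is a continuous curve $R_s(\alpha)$ with $R_s(0)=R_*$ such that, for $R$ near $R_*$, the pattern \eqref{eq:iso} is stable for $R>R_s$ and unstable for $R<R_s$. Anisotropic steady states bifurcate from it at $R=R_s$. If \eqref{eq:size} is strictly reversed, the pattern \eqref{eq:iso} is stable already at $R=0$.}

For the values $a=\nu=2$ used in Ref.~\cite{Watwani}, we have $q_1\approx1.866$ and $q_2\approx2.618$. Then $F_1(1.1)\approx0.180>F_1(j)\approx0.119$, while $h_2\ge1/2$ gives $F_2(1.1)<0.280<F_2(j)\approx0.294$. The symmetry is therefore broken by $n=1$, with $x_*\approx1.177$ and $R_*\approx5.08$. This establishes, in the full model, a transition of the kind found with two modes. The exact stress matters here. The quadratic approximation to $f$ replaces $(c_*-1)/(c_*+1)$ by $(c_*-4)/(c_*-2)$, which vanishes at the value $c_*=4$ chosen in that work.

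We now turn to strong activity, where the pattern involves a diverging number of modes. Define
\begin{equation}
y=a-r,\qquad \eps=\nu/\sqrt P,\qquad L=\sqrt{\ln(P/\nu^2)} .
\end{equation}
Our main result is proved in Appendices~\ref{app:flow}--\ref{app:stab}.

\emph{For every $a>0$, $\nu\ge1$, $c_*>0$ and $R\ge0$ there is a $P_0$ such that, for all $P>P_0$, Eqs.~\eqref{eq:c}--\eqref{eq:v} on the disk have an isotropic steady state $(\bar c,\bar v\hat{\boldsymbol r})$ that is stable against both isotropic and anisotropic perturbations. As $P\to\infty$, uniformly in $r$,}
\begin{equation}
\eps\,\bar c=\frac{a}{\sqrt{2\pi}}\,e^{-y^2/2\eps^2}+o(1),\qquad
\bar v=[1+o(1)]\,\frac{\min(y,\eps L)}{\eps^2}\,E_1(r).
\label{eq:ring}
\end{equation}

The mechanism is a separation of two lengths. Almost all of the regulator lies within a distance of order $\eps$ from the wall, but the stress remains saturated out to $\eps L$. A perturbation changes the stress mainly at this larger distance. For a fixed angular mode, the no-slip condition then reduces the tangential flow felt by the regulator by a factor of order $1/L$, and diffusion along the wall prevails. For wavelengths comparable to $\eps L$ the feedback is not small, and the proof shows that its gain stays below one.

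Turnover is thus not necessary for stable isotropic patterns, on a disk of any size. Their absence at $R=0$ in the two-mode model does not carry over to the full equations.

\subsection{Deformations of the disk}

Consider the boundary $r=a(1+r_l\cos l\theta)$, with $l\ge2$ and small $r_l>0$. To first order its curvature is $[1+(l^2-1)r_l\cos l\theta]/a$, which is largest at $\theta=0$. The two results of this subsection are proved in Appendix~\ref{app:shape}.

\emph{Suppose that the $n=1$ modes alone are critical at onset on the disk. An $l=2$ deformation shifts the growth rates of the $\cos\theta$ and $\sin\theta$ modes by}
\begin{equation}
\pm\frac{\pi a^2S}{2\int u^2}\,r_2+O(r_2^2),\qquad
S=(a^{-2}-R)\,U(a)^2+\frac{\nu^2[\Delta_1\Phi(a)]^2-\Gamma^2}{\beta},
\label{eq:S}
\end{equation}
\emph{with $U$, $\Phi$ and $\Gamma$ given by \eqref{eq:mode}. The first pattern to bifurcate is polarized toward the highest curvature if $S>0$ and toward the lowest if $S<0$. For $a=\nu=2$ and any $c_*$, the first case occurs for small $R$ and the second for $R$ just below $R_*$.}

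A reversal in this direction was observed numerically in Ref.~\cite{Watwani}. Equation~\eqref{eq:S} identifies the competing effects at onset. Tangential gradients and compression at the wall favor high curvature, while turnover and wall shear favor low curvature.

The ring responds differently. \emph{For $P>P_0$ it persists as a stable steady state for sufficiently small $r_l$, with boundary concentration $\bar c(a)[1+\chi_lr_l\cos l\theta+O(r_l^2)]$. For fixed $l\ge2$ and $P\to\infty$,}
\begin{equation}
\chi_l=[1+o(1)]\,\sqrt{\frac{2\ln P}{\pi}}\;\frac{a^2l^2}{l^2+Ra^2}\;\frac{p_l-p_1}{p_lq_l-l^2}.
\label{eq:chi}
\end{equation}

The coefficient is positive, so a strongly active ring is always enriched at high curvature. The flow toward the curved wall creates wall vorticity, which sweeps the regulator toward the protrusions. Diffusion and turnover oppose this transport through the factor $l^2+Ra^2$. For large $l$ the coefficient in \eqref{eq:chi} grows as $l$, whereas the curvature grows as $l^2$. The response is therefore not a local function of curvature.

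\section{Discussion}
\label{sec:discussion}

We have derived symmetry selection and curvature selection from the full equations of a confined active film. Near onset, the results confirm the two phenomena reported in Ref.~\cite{Watwani} and supply exact criteria for them. At strong activity, they give a stable ring at every turnover rate, together with its response to the shape of the boundary.

Several points delimit these conclusions. First, the small parameter for the ring is $1/\sqrt{\ln P}$, and we have no useful numerical bound on $P_0$. The ring may also coexist with anisotropic attractors. There is thus no conflict with simulations that did not find it at $R=0$. Second, we have not determined the stability of the anisotropic branches, nor whether the branch \eqref{eq:iso} connects to the ring. Third, the curvature laws hold to first order in the deformation. Fourth, our comparison with Ref.~\cite{Watwani} is qualitative. For $\nu=2$ and $c_*=4$, Eq.~\eqref{eq:bound} shows that the homogeneous state is stable on every domain at $(P,R)=(150,5)$ and $(200,9)$, where that work displays patterns. Those patterns must therefore have a finite-amplitude origin or refer to differently scaled parameters.

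Equation~\eqref{eq:chi} predicts that ratios of the $\chi_l$ become independent of activity and of $c_*$, which could be examined on micropatterns with different harmonics. Finite deformations and corners remain open problems.

\appendix

\section{The secondary bifurcation}
\label{app:sec}

We follow the classical idea of unfolding a multiple eigenvalue \cite{BKR}. On the line $\beta=\beta_0(R)$ with $R<\nu^2k_0^4$, we have $x_+=j$ and $R=\nu^2j^2x^2/a^4$, where $x=x_-$. For $n\ge1$, the only positive zeros of $J_n'$ not exceeding $j$ are $j_1'\approx1.841$ and $j_2'\approx3.054$. Hence all eigenvalues of $\mathcal L$ are negative, except for the zero eigenvalue of $u_0=J_0(k_0r)$ and possibly $\Lambda_1$ and $\Lambda_2$.

Let $n=1$ or $2$. For $x>j_n'$ the operator $d(-\Delta_n)$ is negative, so $\Lambda_n<0$. For $x<j_n'$, Eq.~\eqref{eq:sign} shows that $\Lambda_n$ has the sign of
\[
q_n-n^2h_n(x)-F_n(j)(1+\nu^2x^2/a^2).
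\]
Here $F_n(j)>0$, because $h_1(j)=0$ and $h_2(j)=-1/2$. By \eqref{eq:h}, the expression decreases strictly to $-\infty$ on $[0,j_n')$. It has a positive root, necessarily unique, if and only if $F_n(0)>F_n(j)$. Using $h_n(0)=1/n$ and $q_n=n+aI_{n+1}(a)/I_n(a)$, this condition becomes \eqref{eq:size} for $n=1$ and $4aI_2(a)/I_3(a)<\nu^2j^2$ for $n=2$. If \eqref{eq:size} is strictly reversed, the Tur\'an inequality $I_2^2>I_1I_3$ therefore gives $\Lambda_1,\Lambda_2<0$ at $R=0$.

Along the line, $\mathcal L_n$ is affine in $R$, so $\Lambda_n$ is convex in $R$. It is thus negative also at $x=j_n'$, and its slope at a root is strictly negative.

Let $\bv[u]$ be the flow driven by $Pf=\beta u$. The quadratic terms of \eqref{eq:c} are
\[
-\nabla\cdot(u\bv[u])+(1+c_*)^{-1}\nabla\cdot\bv[u^2].
\]
The map $u\mapsto\nabla\cdot\bv[u]$ is self-adjoint, $\bv[u_0]=(1+R/k_0^2)\nabla u_0$, and $\int u_0|\nabla u_0|^2=\frac12k_0^2\int u_0^3$. Projection onto $u_0$ gives the radial bifurcation equation $\Lambda_0\alpha+Q\alpha^2+\dots=0$, with
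\[
\Lambda_0=(k_0^2+R)\Big(\frac{\beta}{\beta_0}-1\Big),\qquad
Q=(k_0^2+R)\Big(\frac12-\frac1{1+c_*}\Big)M .
\]
To see that $M>0$, put $b=-J_0(j)$. Then $u_0\ge-b$, and the disk averages of $u_0$ and $u_0^2$ are $0$ and $b^2$. Hence $\int u_0^3=\int(u_0+b)(u_0-b)^2>0$.

The Crandall--Rabinowitz theorem in the radial class now gives \eqref{eq:iso}, smoothly in $(\alpha,R)$. The critical radial eigenvalue on this branch is $\Lambda_0+2Q\alpha+O(\alpha^2)=-\Lambda_0+O(\alpha^2)$, which is negative for $\beta>\beta_0$. Eigenvalues that are negative at $\alpha=0$ remain in the left half-plane for small $\alpha$. This proves the statement for $R=0$.

Near $R_*$, each critical $\Lambda_n$ is simple in its cosine sector and continues to a smooth real function $\Lambda_n(\alpha,R)$ with $\partial_R\Lambda_n<0$. It vanishes on a smooth curve $R=R_n(\alpha)$. Let $R_s$ be this curve, or the maximum of the two if both sectors are critical. Finally, fix $\alpha\ne0$ and apply the Crandall--Rabinowitz theorem with parameter $R$. If $\Lambda_2$ vanishes at $R_s$, work with functions that are even and $\pi$-periodic in $\theta$. Otherwise work with even functions. In either case the zero eigenvalue is simple, and an anisotropic branch bifurcates.

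\section{Bounds on the flow}
\label{app:flow}

Write $\|\rho\|=\int_0^a|\rho|\,dr$. From here on, constants in $\lesssim$ and $O(\cdot)$ may depend on $a,\nu,c_*,R$, but not on $P$, $n$ or the growth rate. We show that there is a $y_0>0$ such that, for all $n\ge0$ and complex $\rho$,
\begin{gather}
|W|+|\Theta|+\|\Phi\|\lesssim\|\rho\|,\qquad |r\Theta|\lesssim ny\|\rho\|,\label{eq:B1}\\
|W(r)|\le0.9\,\|\rho\|+\int_r^a|\rho|\,ds\qquad(y\le y_0).\label{eq:B2}
\end{gather}

Consider first $\Phi_N$. The functions $E_n$ and $E_n'$ are nonnegative and increasing, $N_n$ is positive and decreasing, and $r(E_n'N_n-E_nN_n')=p_n$. Put $t=-rN_n'/N_n$. The kernel of $\Phi_N'(r)$ with respect to $\rho(s)\,ds$ is then bounded in modulus by
\[
\frac{E_n'(r)}{E_n'(s)}\le1\quad(s>r),\qquad \frac{t}{t+rE_n'/E_n}\le1\quad(s<r).
\]
Since $rE_n'/E_n\ge n$, the kernel of $n\Phi_N/r$ is also at most one. For $n=0$ the kernel of $\Phi_N$ is bounded, because $sN_0(s)$ is. The equation $-rt'=n^2+r^2/\nu^2-t^2$ with $t(a)=0$ gives $t^2\le n^2+a^2/\nu^2$. So the kernel of $\Phi_N'$ for $s<r$ is at most $\frac12+O(n^{-2})$, and for each fixed $n$ it tends to zero with $y$.

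Next consider the terms containing $\Gamma$, for $n\ge1$. The positive numbers $p_nq_n-n^2$ tend to $\frac12a^2(1+\nu^{-2})$. Hence $|\Gamma|\lesssim n\|\rho\|$, and $|\Gamma|\le2n\|\rho\|/a$ for large $n$. Each of $e_n$, $re_n'/q_n$, $E_n$ and $rE_n'/p_n$ equals $(r/a)^n$ times a function that is one at $r=a$. Termwise comparison of the power series shows that its logarithmic derivative lies between $0$ and $s_n=(n+2)a/[2n(n+1)]$. Any two of the four therefore differ by at most $s_ny(r/a)^n$. The contribution to $W$ satisfies
\[
\Big|\frac{n\Gamma}{r}\Big(\frac{rE_n'}{p_n}-e_n\Big)\Big|\le\frac{n+2}{2(n+1)}\,|\Gamma|\,y\,e^{-(n-1)y/a}.
\]
This is at most $[1/e+O(1/n)]\|\rho\|$, and for fixed $n$ its ratio to $\|\rho\|$ tends to zero with $y$. The contribution to $r\Theta$ is
\[
\Gamma\big[q_n(re_n'/q_n-E_n)+(p_nq_n-n^2)E_n/p_n\big]=O\big((1+ny)(r/a)^n\|\rho\|\big),
\]
and the contribution to $\Phi$ is $O(n(r/a)^n\|\rho\|)$.

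These estimates give the first part of \eqref{eq:B1}. The second follows by integrating the last identity in \eqref{eq:WT} from the wall. Since $\frac12+\frac1e<0.9$, Eq.~\eqref{eq:B2} holds for all large $n$, and a small $y_0$ covers the finitely many other $n$.

\section{Construction of the ring}
\label{app:ring}

Put $Y=\eps L$ and $\delta=\eps/L$, so that $Y\delta=\eps^2$ and $\delta\ll\eps\ll Y$. The symbol $o(1)$ refers to $P\to\infty$, and $\kappa$ denotes positive constants. Let
\[
v_0=\eps^{-2}\min(y,Y)E_1(r),\qquad \mathcal V=\{v\in C[0,a]:|v-v_0|\le v_0/4\}.
\]
For $v\in\mathcal V$, let $c$ be the radial steady solution of \eqref{eq:c} with mean one. It is unique and positive, as the substitution $c=he^{\int v}$ and the maximum principle show. Let $\tilde v$ be the flow driven by $f(c)$. We seek a fixed point of $v\mapsto\tilde v$, using estimates that are uniform on $\mathcal V$.

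\paragraph*{Concentration.} The flux is $\mathcal J=vc-c'=(R/r)\int_0^r(1-c)s\,ds$, so $\mathcal J\le Rr/2$. At a negative minimum of $r\mathcal J$ we would have $c=1$ and $c'\le0$, and hence $\mathcal J\ge0$. Thus $0\le\mathcal J\le Rr/2$. We split $c$ into a ring part and a background:
\begin{equation}
c=c_1+c_2,\qquad c_1=c(a)e^{-\int_r^av},\qquad c_2=\int_r^a\mathcal J(s)e^{-\int_r^sv}\,ds .
\end{equation}
Since $E_1(r)$ is comparable to $r$, integration over the first half of $[r,s]$ gives $\int_r^sv\gtrsim\eps^{-2}\min(y,Y)(s^2-r^2)$. Together with $c_2\lesssim y$, this yields
\begin{equation}
0\le c_2\lesssim\eps\ \text{ everywhere},\qquad c_2\lesssim\delta\ \text{ for }y\ge Y .
\label{eq:c2}
\end{equation}
Thus $\int c_1r\,dr=a^2/2+O(\eps)$. It follows that $c(a)$ is comparable to $1/\eps$ and that $c_1\lesssim\eps^{-1}e^{-\kappa y/\eps}$.

Let $y_*$ be the distance at which $c_1=c_*$, so that $\int_0^{y_*}v\,dy=L^2/2+O(1)$. If $|v-v_0|\le\eta v_0$ with $\eta\le1/4$, then
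\[
(1+\eta)^{-1/2}-o(1)\le\frac{y_*}{Y}\le1+\frac{\eta}{2(1-\eta)}+o(1),
\]
and so $|y_*/Y-1|\le\frac23\eta+o(1)$. Define $g=c_1f'(c_1)$. Integrating $v$ from $y_*$ gives
\begin{equation}
g\le\min(c_1/c_*,\,c_*/c_1)\le e^{-\kappa|y-y_*|/\delta}.
\label{eq:g}
\end{equation}
As $v\lesssim1/\delta$, the density $\partial_rf(c_1)=gv$ is concentrated within $O(\delta)$ of $y_*$. Its integral is $1-o(1)$.

\paragraph*{Fixed point.} The flow solves $(\Delta_1-\nu^{-2})\tilde v=-\eps^{-2}\partial_rf(c)$ and vanishes at both ends. Its Green's function is $\mathcal G=(s/a)E_1(r_<)Z(r_>)$, where $Z$ is the homogeneous solution with $Z(a)=0$ and $Z'(a)=-1$. With $z=a-s$, uniformly in $r$,
\[
\mathcal G=E_1(r)\min(y,z)[1+O(z)].
\]
Hence $f(c_1)$ drives the flow $[1+o(1)]\eps^{-2}\min(y,y_*)E_1(r)$.

The remainder $f(c)-f(c_1)$ is $O(\eps)$. For radial stresses the maximum principle for $\Phi$ gives $|D|\le2\sup|\rho|$. The remainder therefore drives a flow of size $O(\min(r,y)/\eps)=O(v_0/L)$. Altogether,
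\[
|\tilde v-v_0|\le[\tfrac23\eta+o(1)]\,v_0 .
\]
For large $P$ the map thus sends the closed convex set $\mathcal V$ into itself. It is continuous, and it is compact because $|D|\le2\eps^{-2}$. Schauder's theorem provides a fixed point $\bar v$, which is smooth by elliptic regularity. Its smallest admissible $\eta$ satisfies $\eta\le\frac23\eta+o(1)$, so $\eta=o(1)$. Normalizing the mass gives \eqref{eq:ring}.

\paragraph*{Three further estimates.} From now on $v=\bar v$ and $c=\bar c$. Let $m=rc_1$ and $\mu(r)=\int_0^rm\,ds$. For each fixed $k\ge0$,
\begin{equation}
\eps^{-2}\!\int_0^ag\,y^k\,dr=[1+o(1)]Y^{k-1},\qquad
\int_0^r\frac{\mu(s)}{\mu(r)}\,ds\lesssim\eps+y^2,\qquad
\|c_2'\|\lesssim\eps .
\label{eq:three}
\end{equation}
The first follows from \eqref{eq:g} and $\int gv=1-o(1)$, since $v=[1+o(1)]/\delta$ for $|y-y_*|\le\eps$.

The second integral is the mean of $r-s$ under the weight $m(s)$ on $[0,r]$. For small $\kappa$, the ratio of $m$ to $\exp[\kappa\min(s,a-\eps)^2/\eps]$ is increasing. Replacing $m$ by this weight can only increase the mean, which is then $O(\eps)$ for $r\ge a/2$. For $r<a/2$ the bound is trivial.

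For the third, put $\tau=\|c_2'\|$. On $y\le\eps$ we have $|c_2'|=|vc_2-\mathcal J|\lesssim1$. On $I=(0,a-\eps)$, the function $w=c_2'/v=c_2-\mathcal J/v$ satisfies $w'=vw-(\mathcal J/v)'$. Hence $v|w|\le|w|'+|(\mathcal J/v)'|$. Since $|w(a-\eps)|\lesssim\eps$, and $r/v\lesssim\eps$ on $I$, we get
\[
\tau\lesssim\eps+\eps\int_I|(\mathcal J/r)'|+\int_I|(r/v)'| .
\]
The first integral is $O(1+\tau)$, because $\mathcal J/r=R/2-R\int_0^1c(tr)\,t\,dt$ and the part due to $c_1$ is monotone and bounded. For the second we use
\[
r^3(v/r)'=\int_0^rs^2D'\,ds,\qquad D'=v/\nu^2-\eps^{-2}\partial_rf(c),\qquad |\partial_rf(c)|\le gv+|c_2'|/c_* .
\]
The form of $v_0$ gives $\int_s^{a-\eps}s^2r^{-3}(r/v)^2dr\lesssim\eps^3+\delta^2(a-s)$. Exchanging the integrations, we find
\[
\int_I|(r/v)'|\lesssim\int_0^a|D'|\,(\eps^3+\delta^2y)\,dr\lesssim\eps+\tau/L^2 .
\]
Thus $\tau\lesssim\eps+\tau/L^2$, which proves the claim for large $P$.

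\section{Stability of the ring}
\label{app:stab}

By rotational symmetry it suffices to consider perturbations $c_1H(r)\cos n\theta\,e^{\sigma t}$. Let $\operatorname{Re}\sigma\ge0$ and $A_n=-m^{-1}\partial_rm\partial_r+n^2/r^2$. Given a stress $\rho$ with flow \eqref{eq:flow}, the linearized transport equation is
\begin{equation}
(\sigma+R+A_n)H=-\frac{(mW)'}{m}-\frac{n\Theta}{r}-\frac{\Sigma}{c_1},\qquad
\Sigma=c_2\Big(\frac{\Phi}{\nu^2}-\rho\Big)+c_2'W .
\label{eq:H}
\end{equation}
It has a unique bounded solution with $H'(a)=0$, where we impose $\int mH\,dr=0$ if $n=R=0$. This solution generates the new stress
\[
\mathcal M\rho=\eps^{-2}f'(\bar c)c_1H,\qquad |\mathcal M\rho|\le\eps^{-2}g|H| .
\]
An eigenfunction would give a nonzero fixed point of $\mathcal M$. We show that $\mathcal M$ is a contraction, uniformly in $n$ and $\sigma$.

With $\zeta=\sigma+R+n^2/a^2$, write $H=H_1+H_2+H_3$, where
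\begin{align*}
(\zeta+A_0)H_1&=-(mW)'/m,\\
(\sigma+R+A_n)H_2&=-n\Theta/r-n^2(r^{-2}-a^{-2})H_1,\\
(\sigma+R+A_n)H_3&=-\Sigma/c_1 .
\end{align*}
Each part is bounded and has zero derivative at the wall. We have $H_2=0$ if $n=0$, and $H_3=0$ if $R=0$. For these two parts we use Kato's inequality \cite{Kato}: if $(\sigma+R+A_n)H=X$, then $(R+A_n)|H|\le|X|$ weakly.

\paragraph*{Radial transport.} We use the cumulative mass $\mathcal U=\int_0^rmH_1\,ds$, a device familiar from chemotaxis \cite{JL}. With dots denoting $d/d\mu$, we have $H_1=\dot{\mathcal U}$ and
\[
\ddot{\mathcal U}-\zeta\,\mathcal U/m^2=W/m ,
\]
and $\mathcal U$ vanishes at both ends. Let $\mathcal U_-$ and $\mathcal U_+$ be the homogeneous solutions that vanish at the center and at the wall. Since $\operatorname{Re}\zeta\ge0$, their moduli are convex in $\mu$. Hence $|\mathcal U_-(s)/\mathcal U_-(r)|\le\mu(s)/\mu(r)$ for $s<r$, and $|\mathcal U_+(s)/\mathcal U_+(r)|\le1$ for $s>r$.

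Put $G_\pm=\mp\dot{\mathcal U}_\pm/\mathcal U_\pm$. Integration by parts expresses $G_\pm|\mathcal U_\pm|^2$ as an integral of $|\dot{\mathcal U}_\pm|^2+\zeta|\mathcal U_\pm|^2/m^2$. Both $G_\pm$ therefore lie in the cone spanned by $1$ and $\zeta$. Its angle is at most $\pi/2$, so $|G_\pm|\le|G_++G_-|$. Variation of constants gives
\[
H_1(r)=\frac{G_+}{G_++G_-}\int_0^r\frac{\mathcal U_-(s)}{\mathcal U_-(r)}W\,ds-\frac{G_-}{G_++G_-}\int_r^a\frac{\mathcal U_+(s)}{\mathcal U_+(r)}W\,ds ,
\]
with $G_\pm$ evaluated at $r$. By \eqref{eq:B1} and \eqref{eq:three},
\begin{equation}
|H_1|\le\int_r^a|W|\,ds+O(\eps+y^2)\|\rho\|\lesssim(\eps+y)\|\rho\| .
\label{eq:H1}
\end{equation}

\paragraph*{Tangential transport.} Let $n\ge1$. By \eqref{eq:B1} and \eqref{eq:H1}, the source of $H_2$ is at most a constant times
\[
(n^2/r^2)\,[\min(y,1/n)+\eps+y^2]\,\|\rho\| .
\]
We build supersolutions from $A_0y^k=ky^{k-2}[(v+1/r)y-k+1]$. Equation~\eqref{eq:ring} implies $(v+1/r)y\ge4$ for $y\ge3\eps$, where for $r\le a/2$ we use $v+1/r\ge2\sqrt{v/r}\gtrsim\delta^{-1/2}$. Thus $r^2A_0y^4\ge-O(\eps^2)$. For a large constant $K$, the function $B=K\eps+y^4/\eps$ then satisfies
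\[
r^2A_nB\ge n^2(K\eps/4+y^2).
\]
Moreover, $\eps r^2A_0y^2$ is at least $-O(\eps)$ for $y\le3\eps$, at least $\kappa y$ for $3\eps\le y\le a/2$, and nonnegative beyond. Hence both $B+1/n$ and $B+\eps n^2y^2$, multiplied by a constant times $\|\rho\|$, are supersolutions with zero derivative at the wall. The comparison principle applies to bounded functions, since the positive solution of $A_nH=0$ with $H'(a)=0$ diverges at the origin. Therefore
\begin{equation}
|H_2|\lesssim\big[\eps+y^4/\eps+\min(1/n,\eps n^2y^2)\big]\|\rho\| .
\label{eq:H2}
\end{equation}
The minimum is at most $(\eps y^2)^{1/3}$. By \eqref{eq:three}, $\eps^{-2}\|gH_2\|\lesssim L^{-1/3}\|\rho\|$.

\paragraph*{Transport of the background.} Let $R>0$, put $\bar g=\|g\|/\mu(a)\lesssim\delta$, and define
\[
T(r)=\frac{\bar g}{R}+\int_r^a\frac{ds}{m(s)}\int_0^s(g-\bar gm)\,dt .
\]
The inner integral vanishes at $s=a$, and it is nonnegative because $g/m=f'(c_1)/r$ decreases. Thus $T'(a)=0$, $T\ge\bar g/R$ and $(R+A_0)T\ge g/m$.

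We also have $\int_0^sg\,dt\lesssim\delta\,c_1(s)/s$. Where $c_1(s)\ge c_*$, this follows from $\|g\|\lesssim\delta$. Elsewhere it follows from $g\le c_1/c_*$ and from $v(t)\gtrsim t/\delta$ on $[0,s]$. Hence $T\lesssim\delta/r$. Testing $(R+A_0)|H_3|\le|\Sigma|/c_1$ against $mT$ gives $\|gH_3\|\lesssim\delta\|\Sigma\|$, that is,
\begin{equation}
\eps^{-2}\|gH_3\|\lesssim\|\Sigma\|/Y .
\label{eq:H3}
\end{equation}
By \eqref{eq:B1}, \eqref{eq:c2} and \eqref{eq:three}, $\|\Sigma\|\lesssim\eps\|\rho\|$. The right side of \eqref{eq:H3} is therefore $O(\|\rho\|/L)$.

\paragraph*{Contraction.} Let $\|\rho\|_0$ be the integral of $|\rho|$ over $y<y_*-\eps$. We have shown that $H_2$ and $H_3$ contribute $o(1)\|\rho\|$ to $\|\mathcal M\rho\|$. By \eqref{eq:g} and \eqref{eq:H1}, so does $H_1$ on $|y-y_*|>\eps$. On $|y-y_*|\le\eps$, Eqs.~\eqref{eq:B1}, \eqref{eq:B2} and \eqref{eq:H1} give
\[
|H_1|\le y_*\big(0.9\|\rho\|+\|\rho\|_0\big)+O(\eps)\|\rho\| .
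\]
Since $\eps^{-2}\|g\|y_*=1+o(1)$, we conclude that
\[
\|\mathcal M\rho\|\le[0.9+o(1)]\|\rho\|+\|\rho\|_0,\qquad \|\mathcal M\rho\|_0\le o(1)\|\rho\| .
\]
For large $P$, the operator $\mathcal M$ thus has norm at most $0.95$ with respect to $\|\rho\|+2\|\rho\|_0$, for all $n$ and all $\operatorname{Re}\sigma\ge0$. No eigenvalue lies in the closed right half-plane, and the ring is stable.

\section{Response to a deformation of the boundary}
\label{app:shape}

\paragraph*{Onset.} We use Hadamard's method of boundary variation \cite{Henry2}. The $l=2$ domain has two reflection symmetries. Each $n=1$ eigenvalue is simple in its symmetry class, and so is smooth in $r_2$.

Let the boundary move with normal speed $V$. Since $\mathcal E+\Lambda\int u^2$ is stationary at an eigenfunction, we may keep a smooth extension of $u$ fixed and vary $\bv$ by any field equal to $-V\partial_{\boldsymbol n}\bv=-V(D\hat{\boldsymbol n}+C\hat{\boldsymbol\tau})$ on the wall. This variation contributes $-\oint[2uD+2(\nu^2D^2+C^2)/\beta]V$. Adding the contribution of the moving boundary in \eqref{eq:E} gives
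\[
-\frac{d\Lambda}{dr_2}\int u^2=\oint\Big[(\partial_{\boldsymbol\tau}u)^2+(R+\Lambda)u^2-\frac{\nu^2D^2+C^2}{\beta}\Big]V .
\]
Setting $\Lambda=0$ and $V=a\cos2\theta$ yields \eqref{eq:S}. By \eqref{eq:E}, $\partial_\beta\Lambda>0$. The mode with the positive shift therefore has the lower threshold, and a steady branch bifurcates there.

Now take $a=\nu=2$. At $R=0$ we have $x_-=0$, and marginality requires $h_1(x)=1-(q_1-1)x^2$ for $x=x_+$. Between $j_1'$ and the first zero $2.405$ of $J_0$, the function $h_1$ increases from $-\infty$ to $-1$, while the right side decreases to about $-4$. The first root lies in this interval. It is below $j_2'$, so only $n=1$ is critical. Equation~\eqref{eq:mode} gives
\[
\frac{S}{x^4}=\frac{(q_1-1)^2}{4}+\frac{h_1(x)^2/4-1}{1+x^2}>0.18-0.07>0,
\]
because $x>1.84$ implies $|h_1(x)|>1.93$.

At $R=R_*$ we have $h_1(x_+)=0$. Then $\Delta_1\Phi(a)=-b_+k_-^2U(a)$ and $\Gamma=b_+U(a)/q_1$, so
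\[
\frac{S}{U(a)^2}=\Big(\frac1{a^2}-\frac{b_+}{b_-q_1^2}\Big)-\nu^2k_-^2b_+\Big(\frac{k_+^2}{b_+}-\frac{k_-^2}{b_-}\Big)<0,
\]
because $q_1<a$ and $k_-<k_+$. Both signs persist for nearby $R$. Just below $R_*$, the $n=1$ modes are the first to become unstable by Appendix~\ref{app:sec}.

\paragraph*{The ring.} Constants may now depend on $l$. The linearization about the ring is invertible. After mapping the deformed domain onto the disk, the implicit function theorem gives a smooth family of steady states, which remain stable for small $r_l$.

Choose a smooth cutoff $\xi(r)$ that vanishes for $r\le a/4$ and equals one for $r\ge a/2$. Write the derivatives of $c$ and $\phi$ with respect to $r_l$, at fixed position and at $r_l=0$, as
\[
(c_1H-a\xi\bar c')\cos l\theta,\qquad(\Phi-a\xi\bar v)\cos l\theta .
\]
The terms containing $\xi$ absorb the displacement of the wall. Hence $H'=W=\Theta=0$ at $r=a$, and $\chi_l=H(a)$.

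Define the first-order operator $\mathcal B\psi=\Delta_l(\xi\psi)-\xi\Delta_1\psi$. Using $(\Delta_1-\nu^{-2})\bar v=-\eps^{-2}\partial_rf(\bar c)$ and $\Delta_1\mathcal J=-R\bar c'$, we recover \eqref{eq:flow} and \eqref{eq:H} with $n=l$ and $\sigma=0$, where now
\[
\rho=\rho_0+\rho_1,\qquad \rho_0=-a\mathcal B\bar v,\qquad \rho_1=\eps^{-2}f'(\bar c)c_1H,
\]
and $\Sigma$ acquires the extra term $\Sigma_0=-a\mathcal B\mathcal J$.

Derivatives enter $\mathcal B$ only on $[a/4,a/2]$, where $\mathcal J'$ is bounded. On $r\le a/2$, both the mean and the variation of the steady divergence are $O(1/\delta)$, by Appendix~\ref{app:ring}. Thus $|\Sigma_0|\lesssim1$ and $|\rho_0|\lesssim1/\delta$. The flow driven by $\rho_0$ satisfies $|W|\lesssim y/\delta$, by \eqref{eq:B1} and $(rW)'=r(\Phi/\nu^2-\rho_0)-l\Theta$. Inserting this in \eqref{eq:H1}--\eqref{eq:H3} gives $\|\rho_1-\mathcal M\rho_1\|\lesssim1/\eps$. The contraction property then implies $\|\rho_1\|\lesssim1/\eps$. For the total flow, Eqs.~\eqref{eq:WT} and \eqref{eq:B1} give
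\begin{equation}
|W|\lesssim y/\delta+1/\eps,\qquad |\Theta|\lesssim y/\delta,\qquad \Theta=-\Gamma y+O(y^2/\delta+y/\eps).
\label{eq:near}
\end{equation}

To find $\Gamma$, apply Green's identity to the pairs $(\xi\bar v,E_l)$ and $(\bar v,E_1)$. Both produce the boundary term $a\bar v'(a)$, so
\[
\int_0^a\rho_0E_l\,r\,dr=\frac a{\eps^2}\int_0^a(E_1-\xi E_l)\,\partial_rf(\bar c)\,r\,dr .
\]
Here $E_1-\xi E_l=(p_l-p_1)y/a+O(y^2)$. The density $\partial_rf(c_1)$ is concentrated at $y_*$, and the remainder $f(\bar c)-f(c_1)$ contributes $O(1/\eps)$ after integration by parts. Since $1/\eps=o(1/\delta)$,
\begin{equation}
\Gamma=\frac{1+o(1)}{\delta}\,\frac{al(p_l-p_1)}{p_lq_l-l^2}.
\label{eq:Gam}
\end{equation}

Finally, let $\omega$ be the regular solution of $(R+A_l)\omega=0$ with $\omega(a)=1$. Both $\omega$ and $m\omega'$ are positive and increasing. Testing the transport equation against $m\omega$ gives
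\begin{equation}
m(a)\omega'(a)\,H(a)=\int_0^a\big[r\bar cW\omega'-l\bar c\,\Theta\,\omega-r\Sigma_0\omega\big]dr .
\label{eq:rec}
\end{equation}
The factor $m(a)\omega'(a)$ is the minimum of $\int m[\psi'^2+(R+l^2/r^2)\psi^2]\,dr$ subject to $\psi(a)=1$. The choice $\psi=\xi$ bounds it by $\frac12(Ra^2+l^2)+o(1)$. Hence $m\omega'\lesssim1$, and $\omega=1-o(1)$ on $y\le Y/2$. This region carries all but $o(1)$ of the mass, so $m(a)\omega'(a)=\frac12(Ra^2+l^2)+o(1)$.

On the right of \eqref{eq:rec}, the terms containing $c_2$ or $\Sigma_0$ are $O(1)$, by \eqref{eq:c2}, \eqref{eq:near} and $\int\omega'=1$. The last identity and monotonicity also give $(m\omega')(a/2)\le4m(3a/4)/a$, which is exponentially small in $1/\eps$. Up to this error, the equation for $\omega$ yields $m\omega'\lesssim\mu$. Therefore $\int m\omega'|W|\lesssim1+\int m\,(y^2/\delta+y/\eps)\lesssim1$. The remaining term is
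\[
-l\int_0^ac_1\Theta\,\omega\,dr=[1+o(1)]\,\frac{l\,\Gamma a\,\eps}{\sqrt{2\pi}}+O(1).
\]
Inserting \eqref{eq:Gam} and $\eps/\delta=L$ proves \eqref{eq:chi}.

\end{document}
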